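\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\hgt}{ht}

\title{A transposition card shuffle without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diaconis conjectured that shuffling cards by random transpositions along the edges of a connected graph always exhibits cutoff. We disprove this conjecture with a sequence of $12$-regular graphs, and we determine their total variation limit profile. These shuffles satisfy the product condition. The same graphs give symmetric exclusion processes with polynomially many particles and no cutoff.
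\end{abstract}

\section{Introduction}

Place one card on each vertex of a connected graph $G=(V,E)$ with $n$ vertices. In a step of the transposition shuffle, also called the interchange process, we choose a random vertex and a random neighbor, and exchange their cards. Diaconis and Shahshahani \cite{DiaSha} discovered the cutoff phenomenon in this shuffle on the complete graph. Diaconis and Saloff-Coste \cite{DS} bounded the mixing time on general graphs. Wilson \cite{Wilson} found its order on the path, where Lacoin \cite{Lacoin} proved cutoff. Defant \cite{Defant} recently proved cutoff on the cycle.

Diaconis \cite{Survey} proposed that cutoff is caused by a second eigenvalue of high multiplicity, a feature typical of reversible card shuffles. The theorem of Bernstein and Nestoridi \cite{BN} on the random to random shuffle confirms this prediction in one important case. For transposition shuffles the prediction was made in full generality. The first open question of the 2004 AIM workshop on mixing times \cite{AIM}, from the lecture of Diaconis, is the conjecture that every sequence of connected graphs gives a shuffle with cutoff.

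We show that this conjecture is false, even for regular graphs of bounded degree. On a regular graph the chosen edge is uniform. To remove the parity obstruction we work in continuous time, with a Poisson clock of rate one on each edge. Section \ref{last} treats the lazy chain. Let $X_t$ be the permutation performed by time $t$, let $U$ be the uniform measure, and put
\[
d(t)=\|\PP(X_t\in\cdot)-U\|_{\TV},\qquad \tmix(\varepsilon)=\inf\{t:d(t)\le\varepsilon\}.
\]
Cutoff means that $\tmix(\varepsilon)/\tmix(1-\varepsilon)\to1$ for every $\varepsilon\in(0,1)$.

\begin{theorem}\label{main}
There is a constant $s_0>0$ with the following property. For every $\kappa>0$ there are connected simple $12$-regular graphs, with $n\to\infty$ vertices, and times $T\to\infty$, such that
\[
d\big((s_0+u)T\big)\longrightarrow
\begin{cases}
1,& -s_0<u<0,\\
1-e^{-\kappa(1-u)},& 0<u<1,\\
0,& u\ge1.
\end{cases}
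\]
In particular, the transposition shuffles on these graphs do not exhibit cutoff.
\end{theorem}

The usual indicators of cutoff are all present. The second eigenvalue has multiplicity at least $n-1$. The inverse spectral gap $\trel$ satisfies $\tmix/\trel\ge(\log n)^{1-o(1)}$, so the product condition of Peres holds. There is also cutoff in $\ell^2$. These facts are proved in Corollary \ref{product}.

The same graphs can be used with repeated cards. Suppose that the deck has $\nu_i$ cards of type $i$, and let $d_\nu(t)$ be the total variation distance from the worst initial arrangement.

\begin{theorem}\label{repeat}
Fix $\varepsilon>0$, and suppose that $n^\varepsilon\le\nu_i\le n^{1/6}$ for some type $i$. On the graphs of Theorem \ref{main}, for $0<u<1$,
\[
1-e^{-\kappa(1-u)/2}-o(1)\le d_\nu\big((s_0+u)T\big)\le1-e^{-\kappa(1-u)}+o(1).
\]
\end{theorem}

With two types this is the symmetric exclusion process. By contrast, Salez \cite{Salez} proved that the product condition characterizes cutoff for reversible exclusion with reservoirs on every network.

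When edges are chosen uniformly in an irregular graph, boundedly many slow cards can prevent cutoff, as on the dumbbell graphs of Patk\'o and Pete \cite{PP}. The product condition then fails, and the obstruction disappears when a vertex is chosen first. Aldous and Pak gave reversible chains with the product condition and no cutoff, see \cite{CS}. Aldous's idea of competing routes was adapted to expanders by Lubetzky and Sly \cite{LS} and to product chains by Lacoin \cite{Product}. Those route constructions use a special starting point, whereas a deck has a card at every vertex. The work closest to ours is that of Hermon and Kozma \cite{HK}, who showed that the mixing time of a transposition shuffle is sensitive to bounded changes of the graph. We borrow their device of stretching a tree less and less as its volume grows, which controls the exit times of all its cards at once.

Here is the mechanism. Two legs hang from a large, rapidly mixing region. A card at the bottom of the first leg spends time $(a+1)T$ in a set of $n^{o(1)}$ sites and then reaches the large region. A card at the bottom of the second spends time $aT$ in such a set, followed by time $2T$ in levels of sizes between $n^{0.6}$ and $n^{0.7}$. A single card that travels from a set $S$ to a set $S'$ is evidence against uniformity only if $|S||S'|$ is small compared with $n$. So a card that descends a leg and climbs back supplies evidence for a time at most $(2a+2)T$, because it can use the large levels at only one end of its journey. A card that descends one leg and climbs the other supplies evidence for a time $(2a+3)T$. We join the legs so that the number of such cards is asymptotically Poisson. The main task is to prove that the deck contains no other evidence.

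The constant $s_0=2a+2$ is large, and we have not optimized it. Our examples have pre-cutoff, and we do not decide whether that weaker form of the conjecture holds for all graphs.

Section \ref{single} constructs the graphs and studies individual cards. Section \ref{upper} proves the upper bound for the whole deck. Section \ref{lower} proves the lower bound and Theorem \ref{repeat}. Section \ref{last} gives the spectral consequences.

\section{The graphs and the motion of their cards}\label{single}

We let the clocks run on the whole real line. The card at a given site and time performs independent simple random walks into the future and into the past. We write $\xi$ for this walk, $\PP_x$ for its law from $x$, and $p_t$ for its symmetric transition kernel. By Mecke's formula, the expected number of jumps along an oriented edge $(x,y)$, at times $v\in I$, whose card has past in $\mathcal P_v$ and future in $\mathcal F_v$, is
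\begin{equation}\label{flux}
\int_I\PP_x(\mathcal P_v)\,\PP_y(\mathcal F_v)\,dv.
\end{equation}
We also use Liggett's inequality \cite[Proposition VIII.1.7]{Liggett}: for $x\ne x'$ and $S\subset V$,
\begin{equation}\label{liggett}
\PP\big(X_t(x)\in S,\ X_t(x')\in S\big)\le p_t(x,S)\,p_t(x',S).
\end{equation}
Here $X_t(x)$ is the position at time $t$ of the card that is at $x$ at time $0$.

\subsection{The graphs}

Fix $a=10^6$, $s_0=2a+2$, $a_1=a+1$ and $a_2=a$. Let $N\to\infty$ through multiples of $100$, and set
\[
z=\lceil10\log_2N\rceil,\quad T=\kappa2^{z-7},\quad \delta=N^4,\quad r=\lfloor\log\log N\rfloor,\quad j_1=\lfloor N/r^2\rfloor,\quad j_0=\lfloor e^{-r}j_1\rfloor.
\]
Thus $T\asymp N^{10}$, $j_0=N^{1-o(1)}$, $rj_1=o(N)$ and $\sum_{j_0<j\le j_1}1/j=r+o(1)$. Constants $c,C>0$ do not depend on $N$. For $i=1,2$ and $j\ge4$, put
\[
\ell_i(j)=\begin{cases}
\lceil(2a_iT/(3rj))^{1/2}\rceil,& j_0<j\le j_1,\\
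\lceil(40T/(3N))^{1/2}\rceil,& i=2\text{ and }0.6N<j\le0.7N,\\
1,&\text{otherwise.}
\end{cases}
\]

The sites are divided into \emph{levels}. A level of \emph{height} $j$ has $2^j$ sites, and $\hgt(x)$ is the height of the level of $x$. There is a level $Z$ of height $z$ and a level $K$ of height $N$. They are joined by three disjoint paths of levels, called \emph{legs}.
\begin{itemize}
\item The levels of leg $0$ have heights $z+1,\dots,N-1$.
\item Leg $i\in\{1,2\}$ first descends through heights $z-1,\dots,4$. Its level $O_i$ of height $4$ is its \emph{neck}. It then ascends through heights $5,\dots,N-1$, with $\ell_i(j)$ consecutive levels of height $j$. Its level $\Gamma_i$ of height $j_0$ is its \emph{gate}.
\end{itemize}
Adjacent levels of equal size are joined by a perfect matching. For adjacent levels of different sizes, each site of the smaller has two neighbors in the larger, and each site of the larger has one neighbor in the smaller.

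So far the degree is $2$, $3$ or $4$, and is constant on each level. We complete it to $12$ by placing a connected regular simple graph in each level. By Friedman's theorem \cite{Friedman}, random $q$-regular graphs have Laplacian gap at least $q-2\sqrt{q-1}-o(1)$ with high probability. We may therefore take these graphs, of degree $8$, $9$ or $10$, to have gap at least a constant $\gamma>0$, and at least $2$ in all sufficiently large levels. This defines $G$.

We have $n=(4+o(1))2^N$. The set $\{\hgt\le m\}$ has at most $C\sqrt T\,2^m$ sites, and at most $8\cdot2^m$ edges leave it. Put
\[
F=\{\hgt\le2j_1\},\qquad B=\{\hgt>0.8N\},\qquad\text{so that}\quad |F|=n^{o(1)},\quad |B^c|=O(n^{0.8}).
\]
The level of $\xi$ is a Markov chain, whose generator we call $\mathcal L$. It jumps at rate $2$ to each larger adjacent level and at rate $1$ to each other adjacent level. Its total jump rate is at most $4$. The conductance between two adjacent levels is the size of the larger.

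\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $m<\hgt(x)$, then $\PP_x(\xi\text{ reaches height }m\text{ by time }t)\le8t\,2^{m-\hgt(x)}$.
\item[(b)] For $s\ge\delta$, we have $p_s(x,y)\le2^{1-\hgt(y)}$.
\item[(c)] Start two cards at distinct sites. The probability that, at some time in $[\delta,3aT]$, one has height at least $N/2$ and is within distance $2$ of the other is at most $n^{-1/2+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability in (a) is the same for all cards in the level of $x$, and the expected number of jumps into $\{\hgt\le m\}$ by time $t$ is at most $8t2^m$. This proves (a).

The Laplacian preserves the functions that are constant on levels, and is at least $\gamma$ on their orthogonal complement. Hence $p_s(x,y)\le2^{-\hgt(y)}+e^{-\gamma s}$, which gives (b).

For (c), apply \eqref{liggett} to the ball of radius $2$ around each site of height at least $N/2$, and sum using (b). At a fixed time $s\ge\delta$, the event has probability at most $C2^{-N/2}$. Once it occurs, both cards stay still for a unit of time with probability at least $e^{-24}$. Integrating over $[\delta,3aT+1]$ proves (c).
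\end{proof}

Call $R\subset V$ \emph{sparse} if $|R|\le\sqrt n$ and no two sites of $R\cap B$ are within distance $2$.

\begin{lemma}\label{gap}
If $R$ is sparse, the graph induced on $B\setminus R$ has Laplacian gap at least $c/N$. Moreover, if $\hgt(y)\ge0.9N$, then $p_\delta(y,\cdot)$ is within $n^{-0.1+o(1)}$ of uniform in total variation.
\end{lemma}

\begin{proof}
Let $f$ be a function on $B\setminus R$, with Dirichlet sum $\mathcal E$ and with mean $f_A$ on $A\setminus R$ for each level $A\subset B$. Extend $f-f_A$ by zero to $A\cap R$. The level has gap at least $2$, and each site has at most one neighbor in $A\cap R$. It follows that $\sum_{A\setminus R}(f-f_A)^2\le\mathcal E$.

If $A'$ is the next level towards $K$, at least $|A|$ edges between $A$ and $A'$ avoid $R$. Summing over them gives $|A|(f_A-f_{A'})^2\le C\mathcal E$. Since the sizes double, $|A|(f_A-f_K)^2\le C\mathcal E$. There are $O(N)$ levels in $B$, which proves the first claim.

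By Lemma \ref{basic}(a), the walk from $y$ agrees until time $\delta$ with the walk on the graph induced on $B$, except with probability $n^{-0.1+o(1)}$. The latter walk is within $\sqrt n\,e^{-c\delta/N}+|B^c|/n$ of the uniform measure on $V$.
\end{proof}

\subsection{Bounding travel times}

Let $\mathcal R_i$ be the component of $Z$ after the levels $K$ and $\Gamma_{3-i}$ are deleted. A path that avoids $K$ and does not visit both gates stays in $\mathcal R_1$ or stays in $\mathcal R_2$.

We define a function $\varphi_i$ on $\mathcal R_i$ and its boundary. If $A_0=O_i,A_1,\dots,K$ is the ascending part of leg $i$, set
\[
\varphi_i(K)=0,\qquad \varphi_i(A_l)-\varphi_i(A_{l+1})=\frac{|A_0|+\dots+|A_l|}{|A_{l+1}|}.
\]
On the remaining levels outside leg $0$, put $\varphi_i=\varphi_i(O_i)-(\hgt-4)$. On leg $0$, put $\varphi_i=\varphi_i(Z)-2(\hgt-z)$. Walks will be stopped at $K$, so we regard the endpoint of leg $0$ as a separate copy of $K$ and use the last formula there. Write $m_1=a+1$ and $m_2=a+2$.

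\begin{lemma}\label{potential}
\begin{enumerate}
\item[(a)] We have $\mathcal L\varphi_i\le-1$ on $\mathcal R_i$, with equality on the ascending part of leg $i$ above the neck.
\item[(b)] We have $0\le\varphi_i\le m_iT+o(T)$ and $\varphi_i(\Gamma_i)=m_iT+o(T)$. At heights below $0.55N$, $\varphi_2\ge2T-o(T)$. On leg $1$, $\varphi_1=o(T)$ outside $F$. On leg $2$, $\varphi_2\le2T+o(T)$ outside $F$, and $\varphi_2=o(T)$ in $B$.
\item[(c)] The squared increment of $\varphi_i$ along an edge is always at most $CT/(rj_0)$. For $j_0\le m\le2j_1$, it is at most $CT/(rm)$ if the edge meets $\{\hgt\ge m\}$. It is at most $60T/N$ if the edge meets $F^c$, and at most $4$ if it meets $\mathcal R_1\cap\mathcal R_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the ascending part, the two terms of $\mathcal L\varphi_i$ add up to $-1$. Elsewhere its value is $-3$ at $O_i$, $-4$ at the other neck, $-2$ at $Z$ and on leg $0$, and $-1$ otherwise. This proves (a).

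Put $w(j)=\sum_{m=1}^{j-4}2^{-m}\ell_i(j-m)$. At the $q$th ascending level of height $j$, the next decrement of $\varphi_i$ is $q+w(j)$, halved if $q=\ell_i(j)$. It is therefore at most $\ell_i(j)+w(j)$. This gives (c), because $rj_1=o(N)$ and the terms from heights at most $j_1$ contribute $o(1)$ when $j\ge2j_1$.

The total decrement at height $j$ is
\[
\tfrac12\ell_i(j)^2+\ell_i(j)w(j)+O(\sqrt T).
\]
Heights with $\ell_i(j)=1$ contribute $O(N\sqrt T)=o(T)$ in all. In each of the two ranges where $\ell_i>1$, the first $\sqrt N$ heights contribute $o(T)$, and the others satisfy $w(j)=(1+o(1))\ell_i(j)$. A range thus contributes $(\frac32+o(1))\sum\ell_i(j)^2$. This is $a_iT+o(T)$ for $(j_0,j_1]$, and $2T+o(T)$ for the range $(0.6N,0.7N]$ of leg $2$. Part (b) follows.
\end{proof}

Suppose that $\mathcal S\subset\mathcal R_i$ is a set of levels and that the increments of $\varphi_i$ on edges meeting $\mathcal S$ are at most $g$ in absolute value, where $g\ge1$. Let $0<\eta<1$ and $\theta=\eta/(4g^2)$. Since $e^y\le1+y+y^2$ for $|y|\le1$, we have $\mathcal Le^{\theta\varphi_i}\le-\theta(1-\eta)e^{\theta\varphi_i}$ on $\mathcal S$. Therefore
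\begin{equation}\label{exp}
\EE_x\big[e^{\theta\varphi_i(\xi_t)};\ \xi[0,t]\subset\mathcal S\big]\le\exp\big(\theta\varphi_i(x)-\theta(1-\eta)t\big).
\end{equation}

\begin{proposition}\label{travel}
\begin{enumerate}
\item[(a)] If $\hgt(x)>N/100$ and $2000T\le s\le4000T$, then $p_s(x,B^c)\le n^{-0.01+o(1)}$.
\item[(b)] Fix $\varepsilon>0$. With probability $1-o(1)$, a walk from $\Gamma_i$ reaches $K$ by time $(m_i+\varepsilon)T$, and until time $(m_i-\varepsilon)T$ it stays in $F$ if $i=1$ and in $B^c$ if $i=2$.
\item[(c)] Fix $0<u\le1$ and let $t=(s_0+u+o(1))T$. Consider the cards that, during $[0,t]$, avoid $K$ and do not visit both gates. The expected number of them with height below $0.55N$ at time $0$ or at time $t$ tends to zero.
\end{enumerate}
\end{proposition}

\begin{proof}
A path that avoids $K\cup F$ stays in a part of one leg on which the relevant $\varphi_i$ varies by at most $3T$. Taking $g^2=60T/N$ and $\eta=1/2$ in \eqref{exp} gives
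\begin{equation}\label{escape}
\PP_x\big(\xi[0,2000T]\text{ avoids }K\cup F\big)\le e^{-997N/480}\le n^{-2}.
\end{equation}
In (a), Lemma \ref{basic}(a) bounds the probability of reaching $F$ by $n^{-0.01+o(1)}$, and the probability of leaving $B$ after reaching $K$ by $n^{-0.2+o(1)}$. Together with \eqref{escape}, this proves (a).

In (b), the walk reaches a neck by time $3aT$ with probability $O(T2^{-j_0})=o(1)$. Stopped at $O_i\cup K$, the process $\varphi_i(\xi_s)+s$ is a martingale. Its variance at time $3aT$ is $O(T^2/(rj_0))$. By Doob's inequality, with probability $1-o(1)$ we have $\varphi_i(\xi_s)=m_iT-s+o(T)$ for all $s\le3aT$ up to the hitting time of $K$. Now apply Lemma \ref{potential}(b).

In (c), time reversal lets us assume that the height is below $0.55N$ at time $0$. By \eqref{escape}, cards that avoid $F$ contribute at most $1/n$. Classify the others by a region $\mathcal R_i$ containing their path and by the larger, $m$, of $j_0$ and their minimum height. Thus $j_0\le m\le2j_1$. Let $\mathcal S=\mathcal R_i\cap\{\hgt\ge m\}$ if $m>j_0$, and $\mathcal S=\mathcal R_i$ if $m=j_0$. We use \eqref{exp} with $g^2=CT/(rm)$ and $\eta=u/(10a)$.

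A card of this class either starts in $\{\hgt\le m\}$ or jumps into that set. In the first case apply \eqref{exp} to its future. In the second use \eqref{flux}, and apply \eqref{exp} to both its past and its future. The expected size of the class is then at most
\[
CT2^m\exp\Big(\theta\Big[2\max\varphi_i-\min_{\hgt<0.55N}\varphi_i-(1-\eta)t\Big]\Big).
\]
The first two terms in the bracket total at most $2(a+1)T+o(T)$ if $i=1$, and $2(a+2)T-2T+o(T)$ if $i=2$. Both bounds equal $s_0T+o(T)$, so the bracket is at most $-uT/2$. The sum over all classes is at most $CT\sum_{m\ge j_0}2^me^{-crm}$, which tends to zero because $r\to\infty$.
\end{proof}

\subsection{Counting crossings}

An \emph{$i$-crossing} is a passage of a card from $\Gamma_i$ to $\Gamma_{3-i}$ that does not meet $\Gamma_1\cup\Gamma_2\cup K$ in between. For a fixed $\varepsilon>0$, call it \emph{typical} if it lasts at most $\delta$, and both the past of the card before it and the future after it behave as in Proposition \ref{travel}(b).

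\begin{proposition}\label{cross}
With probability $1-o(1)$, every crossing that starts in $[0,3aT]$ is typical. If $I_1,I_2\subset[0,3aT]$ are intervals with $|I_i|/T\to\lambda_i$, then
\[
\PP(\text{no $i$-crossing starts in }I_i,\text{ for }i=1,2)\longrightarrow e^{-\kappa(\lambda_1+\lambda_2)/2}.
\]
\end{proposition}

\begin{proof}
The path from $Z$ to either gate has resistance $2\sum_{j\ge5}2^{-j}+o(1)=1/8+o(1)$. Leg $0$ has resistance $(1+o(1))2^{-z}$. By \eqref{flux}, the rate $\rho$ of $i$-crossings is the conductance between the gates when this star is reduced to its three ends. Hence
\[
\rho=(1+o(1))\frac{8\cdot8}{8+8+2^z}=(1+o(1))\frac{\kappa}{2T}.
\]

On $\mathcal R_1\cap\mathcal R_2$, the function $\varphi_1$ varies by $O(N)$. So \eqref{flux} and \eqref{exp}, with $g=2$, bound the expected number of crossings longer than $\delta$ by $CT2^{j_0}e^{CN-c\delta}=o(1)$. By \eqref{flux}, the strong Markov property and Proposition \ref{travel}(b), the expected number with an atypical past or future is $o(\rho T)=o(1)$. This proves the first claim.

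Divide time into blocks of length $N^5$. The expected number of crossings that start in $[0,3aT]$ and straddle two blocks is $O(\delta/N^5)+o(1)$. The crossings contained in different blocks are independent, and the mean number in one block tends to zero. It therefore suffices to show that the expected number of pairs of crossings in a common block tends to zero. For pairs made by the same card this follows from Lemma \ref{basic}(a), since the card must return from a gate to a neck.

For different cards, consider the \emph{entries} of cards into $O_1\cup O_2$, which occur at total rate $128$. Call an entry \emph{successful} if its card, after its next visit to $Z$, reaches $O_1\cup O_2$ before $K$. Every crossing contains a successful entry. Let $\psi(x)$ be the probability of reaching $O_1\cup O_2$ before $K$ from $x$. Comparing conductances gives $\psi(Z)\le64\cdot2^{-z}$.

Attach to an entry $e$ the martingale $M_e$ that equals $\psi(Z)$ until the card visits $Z$, then equals $\psi$ at the position of the card, and is stopped when the card next reaches $O_1\cup O_2\cup K$. Its limit is the indicator of success. Let $e'$ be a later entry of a different card. Then $M_e$ does not jump at the time of $e'$. Afterwards $M_eM_{e'}$ is a supermartingale: the factors jump together only when the two cards exchange places, and their increments are then opposite. It follows that the expected number of pairs of successful entries by different cards in a common block is at most $CT\cdot128^2N^5\psi(Z)^2=O(N^5/T)$. This tends to zero.
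\end{proof}

\section{The $1-e^{-\kappa(1-u)}$ upper bound}\label{upper}

We mark a few cards and show that all the others are uniformly arranged. We then show that the marked cards cannot be detected unless one of them makes a crossing.

Write $D(\cdot\|\cdot)$ for relative entropy. Let $\mu$ be a law on arrangements of distinct cards on a set of sites, and let $W$ be a subset of these sites. Let $\mu^W$ be the law obtained by uniformly reshuffling the cards in $W$, and put
\[
H_\mu(x,y)^2=\sum_\sigma\Big(\sqrt{\mu((x\,y)\sigma)}-\sqrt{\mu(\sigma)}\Big)^2.
\]
We need two known inequalities. The first is the logarithmic Sobolev inequality for random transpositions \cite{LY}, applied on each orbit of the symmetric group of $W$. The second is \cite[Proposition 21]{BCLM}, in the entropy form given by Caputo and Salez \cite{CaSa}.

\begin{lemma}\label{known}
\begin{enumerate}
\item[(a)] We have $D(\mu\|\mu^W)\le C\frac{\log|W|}{|W|}\sum_{x,y\in W}H_\mu(x,y)^2$, with an absolute constant $C$.
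\item[(b)] Let $\upsilon$ be the uniform law. If $W$ is random and contains each pair of sites with probability at least $1-p$, then $\EE D(\mu^W\|\upsilon)\le p\,D(\mu\|\upsilon)$.
\end{enumerate}
\end{lemma}

The path comparison method of \cite{DS} transfers the first inequality to our graph.

\begin{lemma}\label{lsi}
If $R$ is sparse and $W=B\setminus R$, then
$D(\mu\|\mu^W)\le CN^5\sum_{\{x,y\}\in E,\ x,y\in W}H_\mu(x,y)^2$.
\end{lemma}

\begin{proof}
Let $x_0,x_1,\dots$ be the stationary chain on $W$ that follows each edge with probability $1/24$ and otherwise holds. By Lemma \ref{gap}, for some $M\le CN^2$ the pair $(x_0,x_M)$ takes each value with probability at least $1/(2|W|^2)$. The transposition $(x_0\,x_M)$ is a product of the edges of the loop-erased path, each used at most twice. Hence $H_\mu(x_0,x_M)\le2\sum_{l\le M}H_\mu(x_{l-1},x_l)$. Square, take expectations, and apply Lemma \ref{known}(a).
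\end{proof}

Fix $0<u\le1$, and define $t$ by $t+2\delta=(s_0+u)T$. We run the shuffle on $[-\delta,t+\delta]$ and name each card by its position at time $0$. Put
\[
Q=\{\hgt\le N/100\},\qquad t_j=4000jT\quad(1\le j\le201).
\]
Our choice of $a$ ensures that $t_{201}<t$. At each of the times $t_1,\dots,t_{200}$, we \emph{mark} all cards in $Q$. At most $k=200|Q|\le n^{0.01+o(1)}$ cards are ever marked.

Let $\pi_s$ be the set of pairs $(x,X_s(x))$ for the cards $x$ marked by time $s$. For a partial matching $\pi$, let $U_\pi$ be the uniform measure on the permutations that extend it.

\begin{proposition}\label{unmarked}
We have $\|\PP(X_t\in\cdot)-\EE U_{\pi_t}\|_{\TV}\to0$.
\end{proposition}

\begin{proof}
At each marking time, reveal the name of the card at each site of $Q$, and reveal its trajectory from then on. Conditioning on the trajectories of some cards is a device used by Morris \cite{Morris}. Let $\mathcal G_s$ be the information revealed by time $s$, and let $R_s$ be the set of positions of the marked cards. Call the other sites \emph{free}. Put
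\[
\mu_s=\PP(X_s\in\cdot\mid\mathcal G_s),\qquad W_s=B\setminus R_s,\qquad D_s=D(\mu_s\|U_{\pi_s}),\qquad \bar D_s=D(\mu_s^{W_s}\|U_{\pi_s}).
\]
By the chain rule, marking does not increase $\EE D_s$, and $D_s-\bar D_s=D(\mu_s\|\mu_s^{W_s})$.

Between markings we observe only clocks of edges that meet $R_s$. When such a clock rings, $\mu_s$ and $U_{\pi_s}$ are translated by the same transposition. At other times $\mu_s$ evolves by the shuffle on the free sites. So $D_s$ is nonincreasing between markings. The inequality $(b-b')(\log b-\log b')\ge4(\sqrt b-\sqrt{b'})^2$ and Lemma \ref{lsi} give, for almost every $s$ at which $R_s$ is sparse,
\begin{equation}\label{diss}
-\frac{d}{ds}D_s\ge2\sum_{\{x,y\}\in E,\ x,y\text{ free}}H_{\mu_s}(x,y)^2\ge cN^{-5}(D_s-\bar D_s).
\end{equation}

Fix $j\le200$, condition on $\mathcal G_{t_j}$, and let $t_j+2000T\le s<t_{j+1}$. Let $Y$ be the permutation performed between $t_j$ and $s$, which is independent of the past. The set $A=Y^{-1}W_s$ consists of the sites $x$ that are free at time $t_j$ and satisfy $Y(x)\in B$. Sites that are free at time $t_j$ lie outside $Q$. By Proposition \ref{travel}(a), each is missing from $A$ with probability at most $n^{-0.01+o(1)}$.

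The measure $\mu_s^{W_s}$ is the conditional average, given $\mathcal G_s$, of the translate of $\mu_{t_j}^A$ by $Y$. Convexity and Lemma \ref{known}(b) therefore give
\begin{equation}\label{shearer}
\EE[\bar D_s\mid\mathcal G_{t_j}]\le\EE\big[D(\mu_{t_j}^A\|U_{\pi_{t_j}})\mid\mathcal G_{t_j}\big]\le n^{-0.01+o(1)}D_{t_j}.
\end{equation}

By Lemma \ref{basic}(c), $R_s$ is sparse for all these $s$, except with conditional probability $k^2n^{-1/2+o(1)}$. On the exceptional event we use $D_s\le D_{t_j}$. On its complement we integrate \eqref{diss}. Taking expectations and using \eqref{shearer}, we obtain
\[
\EE D_{t_{j+1}}\le\big(e^{-cT/N^5}+n^{-0.01+o(1)}+k^2n^{-1/2+o(1)}\big)\EE D_{t_j}\le n^{-0.01+o(1)}\EE D_{t_j}.
\]
After $200$ steps, $\EE D_t\le n^{-2+o(1)}\log n!\to0$. Pinsker's inequality completes the proof.
\end{proof}

We now use the two outer time intervals. Let $Y^-$ map positions at time $0$ to positions at time $-\delta$, and let $Y^+$ map positions at time $t$ to positions at time $t+\delta$. These are independent shuffles of duration $\delta$, independent of the clocks in $[0,t]$. For a partial matching $\pi$, put
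\[
\hat\pi=\{(Y^-x,Y^+y):(x,y)\in\pi\}.
\]
Proposition \ref{unmarked} implies that
\begin{equation}\label{reduce}
d(t+2\delta)\le\|\EE U_{\hat\pi_t}-U\|_{\TV}+o(1).
\end{equation}

Call a pair $(x,y)$ \emph{good} if both ends have height at least $0.55N$, or if one end has height at least $0.9N$. Follow the first ends of $\pi$ under $Y^-$ and the second ends under $Y^+$. Let $e(\pi)$ be the expected number of ends of initial height at least $0.55N$ that become adjacent to another end on the same side, including at the initial time.

\begin{proposition}\label{hide}
Uniformly over partial matchings $\pi$ with at most $k$ pairs, all good,
\[
\|\EE U_{\hat\pi}-U\|_{\TV}\le2e(\pi)+o(1).
\]
\end{proposition}

\begin{proof}
Order the pairs, and let $\hat\pi^{\,l}$ consist of the images of the first $l$. We compare $\EE U_{\hat\pi^l}$ with $\EE U_{\hat\pi^{l-1}}$. Write $(x,y)$ for the $l$th pair, $e_l$ for its contribution to $e(\pi)$, and $\pi'=\hat\pi^{\,l-1}$. Until a card becomes adjacent to another followed card, it uses different clocks from them. So it can be coupled up to that time with a walk independent of them.

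Suppose first that $\hgt(y)\ge0.9N$. Condition on $\pi'$ and $Y^-x$. The measure $U_{\pi'}$ is obtained by giving $Y^-x$ a uniform unused image and then completing the permutation uniformly. By the coupling and Lemma \ref{gap}, the two mixtures differ by at most $e_l+n^{-0.1+o(1)}+k/n$. The case $\hgt(x)\ge0.9N$ is symmetric.

Otherwise both heights are at least $0.55N$. Put $\alpha=p_\delta(x,\cdot)$ and $\beta=p_\delta(y,\cdot)$. Let $\Delta$ be the total variation distance between $\alpha\otimes\beta$ and the law of $(Y^-x,Y^+y)$ given $\pi'$. The coupling gives $\EE\Delta\le e_l$.

Consider the measure $\sum\alpha(v)\beta(w)U_{\pi'\cup\{(v,w)\}}$, summed over unused sources $v$ and unused images $w$. With $n'=n-l+1$, its density with respect to $U_{\pi'}$ is
\[
\Lambda(\sigma)=n'\sum_{v\text{ unused}}\alpha(v)\beta(\sigma(v)).
\]
The mean of $\Lambda$ under $U_{\pi'}$ lies in $[1-\Delta,1]$. Let $\bar\alpha,\bar\beta$ denote averages over the unused sites. The variance formula for a linear statistic of a uniform permutation gives
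\[
\operatorname{Var}\Lambda=\frac{n'^2}{n'-1}\sum_v(\alpha(v)-\bar\alpha)^2\sum_w(\beta(w)-\bar\beta)^2\le2n\,p_{2\delta}(x,x)\,p_{2\delta}(y,y)\le Cn^{-0.1},
\]
where we used Lemma \ref{basic}(b). Given $\pi'$, the $\ell^1$ distance between the two mixtures is thus at most $3\Delta+Cn^{-0.05}$. Sum over $l$, and note that $kn^{-0.05}\to0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Each marked card is specified by a marking time and a site of $Q$, and there are $k$ such choices.

We first check that $\EE e(\pi_t)\to0$. An end of height at least $0.55N$ descends to height $N/2$ during its outer interval with probability at most $n^{-0.05+o(1)}$. For two distinct marked cards, apply Lemma \ref{basic}(c) forwards from the later of their marking times, and backwards from the earlier. This gives
\[
\EE e(\pi_t)\le kn^{-0.05+o(1)}+k^2n^{-1/2+o(1)}\to0.
\]
By \eqref{reduce} and Proposition \ref{hide},
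\[
d(t+2\delta)\le\PP(\text{some pair of }\pi_t\text{ is not good})+o(1).
\]

By Lemma \ref{basic}(a), a given marked card visits $K$ between its marking time and $t$, and yet ends below height $0.9N$, with probability at most $n^{-0.1+o(1)}$. The same holds backwards in time. So, with probability $1-o(1)$, every marked card that visits $K$ during $[0,t]$ gives a good pair. A pair that is not good has an end below height $0.55N$. By Proposition \ref{travel}(c),
\[
d(t+2\delta)\le\PP(\text{some card avoids $K$ and makes a crossing during }[0,t])+o(1).
\]

By Proposition \ref{cross}, we may assume that all crossings are typical. If a card avoids $K$ during $[0,t]$ and starts a typical $i$-crossing at time $v$, then
\[
t-(m_{3-i}+\varepsilon)T-\delta\le v\le(m_i+\varepsilon)T.
\]
Since $m_1+m_2=s_0+1$, this interval has length $(1-u+2\varepsilon+o(1))T$. Proposition \ref{cross} yields
\[
d\big((s_0+u)T\big)\le1-e^{-\kappa(1-u+2\varepsilon)}+o(1).
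\]
Let $\varepsilon\downarrow0$. The case $u>1$ follows because $d$ is nonincreasing.
\end{proof}

\section{The lower bound and decks with repeated cards}\label{lower}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Now let $t=(s_0+u)T$. Consider the events
\[
\mathcal A_1=\{\sigma:\sigma(F)\cap B^c\ne\emptyset\},\qquad \mathcal A_2=\{\sigma:\sigma(B^c)\cap F\ne\emptyset\}.
\]
Each has uniform measure at most $|F||B^c|/n=o(1)$.

Suppose that $u<0$, and follow the card that occupies a fixed site of $\Gamma_1$ at time $t/2$. By Proposition \ref{travel}(b), with probability $1-o(1)$ it is in $F$ at both times $0$ and $t$. Hence $\PP(X_t\in\mathcal A_1)\to1$, and $d(t)\to1$.

Suppose that $0<u<1$, and take $\varepsilon<(1-u)/2$. A typical $i$-crossing that starts in
\[
I_i=[\,t-(m_{3-i}-\varepsilon)T,\ (m_i-\varepsilon)T\,]
\]
forces $X_t\in\mathcal A_i$. Both intervals have length $(1-u-2\varepsilon)T$. By Proposition \ref{cross},
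\[
d(t)\ge\PP(X_t\in\mathcal A_1\cup\mathcal A_2)-o(1)\ge1-e^{-\kappa(1-u-2\varepsilon)}-o(1).
\]
Letting $\varepsilon\downarrow0$ gives the stated profile.

For $0<q<1-e^{-\kappa}$, it follows that $\tmix(q)/T\to s_0+1+\kappa^{-1}\log(1-q)$. This limit depends on $q$, so there is no cutoff.
\end{proof}

\begin{proof}[Proof of Theorem \ref{repeat}]
The arrangement of types is a function of $X_t$, so $d_\nu\le d$. For the lower bound, start with cards of type $i$ on all of $F$, which is possible because $|F|=n^{o(1)}$. On the event $X_t\in\mathcal A_1$, there is a card of this type in $B^c$. At equilibrium this has probability at most $\nu_i|B^c|/n=o(1)$. Apply Proposition \ref{cross} with $I_1$ as above and $I_2$ empty, and let the parameter $\varepsilon$ in the definition of $I_1$ tend to zero.
\end{proof}

\section{An application to the product condition}\label{last}

\begin{corollary}\label{product}
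For the shuffles of Theorem \ref{main}, $\tmix(1/4)/\trel\ge(\log n)^{1-o(1)}$, the second eigenvalue has multiplicity at least $n-1$, and there is cutoff in $\ell^2$. The lazy discrete time shuffles on the same graphs have no total variation cutoff.
\end{corollary}

\begin{proof}
By the theorem of Caputo, Liggett and Richthammer \cite{CLR}, the deck has the same spectral gap as a single card. If $f$ is a corresponding eigenfunction on $V$, the functions $\sigma\mapsto f(\sigma(x))$, for $x\in V$, are eigenfunctions of the deck and span a space of dimension $n-1$.

The Laplacian is at least $\gamma$ on functions with mean zero on each level, so it remains to bound the gap of the chain on levels. Let $\ell_*=\max_{i,j}\ell_i(j)$. Join each level $A$ to $K$ by a path $P_A$ along which the height does not decrease. For an edge $e$ between levels, let $\hgt(e)$ be the height of its upper end. For a function $f$ on levels, the Cauchy--Schwarz inequality gives
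\[
(f(A)-f(K))^2\le C\ell_*|A|^{-1/2}\sum_{e\in P_A}2^{\hgt(e)/2}(\nabla_ef)^2.
\]
Multiplying by $|A|$ and summing, we get
\[
\sum_A|A|(f(A)-f(K))^2\le C\ell_*^2\sum_e2^{\hgt(e)}(\nabla_ef)^2.
\]
Therefore $\trel\le C\ell_*^2\le CT/(rj_0)=T/(\log n)^{1-o(1)}$, while $\tmix(1/4)\asymp T$.

The $\ell^2$ mixing time is at least of order $T$. For reversible chains, Chen and Saloff-Coste \cite{CS} proved that there is cutoff in $\ell^2$ whenever the ratio of this time to $\trel$ diverges.

Finally, our process is the continuous time version of the discrete shuffle, accelerated by the factor $|E|=6n$. When mixing times tend to infinity, total variation cutoff for lazy chains is equivalent to cutoff for their continuous time versions \cite{Lazy}. Theorem \ref{main} now gives the last assertion.
\end{proof}

\end{document}
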